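\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oi}{\mathcal{O}}
\newcommand{\vgen}[1]{\langle #1\rangle_K}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\OIP}{OIP}
\DeclareMathOperator{\COR}{COR}

\begin{document}

\title{Short proofs for the polyhedral characterization of border bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13P10, 90C57; secondary: 05B35, 68Q17}
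\keywords{order ideal polytope, border bases, extension complexity}

\begin{abstract}
Braun and Pokutta proved that the order ideals supporting a border basis of
a zero-dimensional ideal are in bijection with the integral points of its
order ideal polytope. We derive this theorem from a single rank inequality.
We also simplify the proofs of their two accompanying lower bounds: it is
NP-hard to find such an order ideal of maximum weight, and the convex hull
of these order ideals can have extension complexity exponential in the
number of variables. Both bounds are read off from one ideal, obtained by
duplicating every variable and discarding all monomials of degree three.
This removes the determinant and the graded dimension count from the
original argument, and extends both bounds from characteristic $0$ to all
fields.
\end{abstract}

\maketitle

\section{Introduction}

A system of polynomial equations with finitely many solutions is usually
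studied through the factor ring $R/I$, where $I$ is the ideal generated by
the equations. To compute in this ring one needs a vector space basis, and
the most convenient bases consist of monomials and are closed under taking
divisors. Such a basis is called an \emph{admissible order ideal}, and the
rules for multiplying its elements by the variables form a \emph{border
basis} of $I$. Every term ordering produces an admissible order ideal, but
in general there are others (see \cite{KK}). One would therefore like to
describe all of them, and to select the one best suited to a given purpose.

\subsection{Describing admissible order ideals}

The main theorem of Braun and Pokutta \cite[Theorem~3.2]{BP} provides such a
description: the admissible order ideals are the integral points of an
explicit polytope $P(I)$. An earlier version \cite{BP09} treats the
degree-compatible case. The essential inequalities of $P(I)$ are rank
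inequalities in the sense of Edmonds \cite{Edmonds}, for the matroid of
monomials modulo $I$. Babson, Onn and Thomas \cite{BOT} had used this
matroid to compute universal Gr\"obner bases. Later work gives algorithms
listing all admissible order ideals for lattice ideals \cite{BL} and for
ideals of points \cite{HKP}.

\subsection{Selecting an admissible order ideal}

The description does not make selection easy. In characteristic $0$, finding
an admissible order ideal of maximum weight is NP-hard
\cite[Theorem~5.1]{BP}, and the convex hull of the admissible order ideals
need not have a small linear description, even with extra variables
\cite[Theorem~5.3]{BP}. Both results rest on an ideal generated by the cubic
monomials and by linear forms in general position. Its admissible order
ideals are determined in \cite[Lemma~5.2]{BP} by a Vandermonde determinant,
a change of coordinates, and a dimension count in each degree. The related
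problem of recognizing a border basis was shown to be NP-complete by Ananth
and Dukkipati \cite{AD}.

\subsection*{Our contribution}

We reprove these three theorems at full strength, using no result of
\cite{BP}.

\subsubsection*{The characterization}
The proof in \cite{BP} restates linear independence as a family of
inequalities, and argues necessity and sufficiency in turn. We work with
spanning instead. A single estimate, \eqref{eq:key} below, then shows that
at the characteristic vector of $\oi$ the whole family reduces to its member
indexed by $\oi$ (Theorem~\ref{thm:main}). The original proof is already
elementary and the estimate is a standard property of rank functions, so the
gain here is economy rather than a new method. The matrix description of
$P(I)$ is likewise reduced to rank and nullity
(Proposition~\ref{prop:matrix}).

\subsubsection*{The lower bounds}
Here the construction itself changes. We replace the linear forms in general
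position by the differences $x_i-y_i$. The admissible order ideals are then
found by a substitution and the remark that two nested bases are equal
(Lemma~\ref{lem:double}). Both lower bounds follow over every field
(Theorems~\ref{thm:hard} and~\ref{thm:xc}). As in \cite{BP}, they are
reductions, from an NP-hard graph problem and from the correlation polytope.
The known hardness of these two starting points is all that we quote.

Truncating in degree three and projecting to the correlation polytope are
ideas of \cite{BP}. Binomials serve as Boolean switches also in \cite{AD},
there in degree seven. Viewing an admissible order ideal of a binomial ideal
as a system of representatives is the approach of \cite{BL} for lattice
ideals.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:polytope}
proves the characterization, and Section~\ref{sec:complexity} proves the two
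lower bounds. These two sections are independent of each other.
Section~\ref{sec:conclusion} contains final remarks.

\section{Preliminaries}\label{sec:prelim}

Let $R$ be a polynomial ring in finitely many variables over an arbitrary
field $K$. Let $I\subseteq R$ be a \emph{zero-dimensional} ideal, i.e.,
$d:=\dim_K R/I$ is finite. For a finite set $U$ of monomials, $\vgen{U}$
denotes its linear span in $R$, and
\[
  r(U):=\dim_K\,(\vgen{U}+I)/I
\]
is the dimension of its span in $R/I$. Adding one monomial to $U$ raises
$r(U)$ by at most $1$. We write $[n]:=\{1,\dots,n\}$, and
$z(U):=\sum_{m\in U}z_m$ for a vector $z$ indexed by monomials.

\begin{defn}
An \emph{order ideal} is a finite set $\oi$ of monomials containing all
monomial divisors of its elements. Its \emph{border} $\partial\oi$ consists
of the monomials outside $\oi$ that are a variable times an element of
$\oi$, with $\partial\emptyset:=\{1\}$. An \emph{$\oi$-border basis} of $I$
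is a family of polynomials $g_b\in I\cap(b+\vgen{\oi})$, one for each
$b\in\partial\oi$, subject to the requirement $R=I\oplus\vgen{\oi}$. If it
exists, $\oi$ is \emph{admissible}. The set of admissible order ideals is
denoted by $\Lambda(I)$.
\end{defn}

When $R=I\oplus\vgen{\oi}$, the polynomial $g_b$ exists and is unique: it is
the component of $b$ in $I$. Thus an order ideal is admissible exactly when
it is a basis modulo $I$, that is,
\begin{equation}\label{eq:adm}
  \oi\in\Lambda(I)\iff |\oi|=r(\oi)=d .
\end{equation}

\section{The order ideal polytope}\label{sec:polytope}

We first recall the polytope and identify its integral points. Then we
express its inequalities through matrix ranks. Throughout, $T$ is the set of
monomials of degree less than $d$.

\subsection{Integral points}

\begin{defn}[{\cite[Definition~3.1]{BP}}]
The \emph{order ideal polytope} $P(I)$ is the set of all $z\in[0,1]^T$
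satisfying
\begin{subequations}
\begin{align}
  z_m&\ge z_{m'} &&\text{for all $m,m'\in T$ with $m\mid m'$},
  \label{eq:closed}\\
  z(T)&=d, \label{eq:size}\\
  z(U)&\le r(U) &&\text{for all $U\subseteq T$ with $|U|=d$}.
  \label{eq:rank}
\end{align}
\end{subequations}
\end{defn}

\begin{thm}[Braun and Pokutta]\label{thm:main}
For every zero-dimensional ideal $I$, the map
$z\mapsto\{m\in T : z_m=1\}$ is a bijection from the integral points of
$P(I)$ onto $\Lambda(I)$.
\end{thm}

\begin{proof}
A monomial of degree at least $d$ has more than $d$ divisors, so every order
ideal of size $d$ lies in $T$. Hence the $0/1$ solutions of
\eqref{eq:closed} and \eqref{eq:size} are exactly the characteristic vectors
of the order ideals of size $d$. Let $z$ be the characteristic vector of
such an order ideal $\oi$. For every $U\subseteq T$ we have
$\oi\subseteq U\cup(\oi\setminus U)$, and so
\begin{equation}\label{eq:key}
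  r(\oi)\le r(U)+|\oi\setminus U|=r(U)+d-z(U).
\end{equation}
Thus $d-r(\oi)$ is the maximum of $z(U)-r(U)$, attained at the $d$-element
set $U=\oi$. Therefore \eqref{eq:rank} says precisely that $r(\oi)=d$, which
is admissibility by \eqref{eq:adm}.
\end{proof}

Counting divisors to confine order ideals to a finite set is a standard
device; see, e.g., the proof of \cite[Proposition~3.2]{BOT}.

\begin{example}
Let $I=(x-y,\,x^3)\subseteq K[x,y]$, so that $d=3$. There are three order
ideals of size $3$. Two of them, $\{1,x,x^2\}$ and $\{1,y,y^2\}$, have rank
$3$ and give the integral points of $P(I)$. The third one, $\{1,x,y\}$, has
rank $2$ and is cut off by its own inequality $z_1+z_x+z_y\le 2$.
\end{example}

\subsection{Matrix description}

For computations, \cite[Lemma~3.9]{BP} rewrites \eqref{eq:rank} in terms of
a basis of $I\cap\vgen{T}$, which is obtained there from a stable span
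computation. The rewriting is valid for any basis.

\begin{prop}\label{prop:matrix}
Let the rows of the matrix $A$ be the coefficient vectors of a basis of
$I\cap\vgen{T}$, and let $A_W$ consist of the columns indexed by
$W\subseteq T$. Then $A$ has $|T|-d$ rows, and $P(I)$ is unchanged if
\eqref{eq:rank} is replaced by
\begin{equation}\label{eq:matrix}
  z(W)\ge |W|-\rk A_W
  \qquad\text{for all $W\subseteq T$ with $|W|=|T|-d$}.
\end{equation}
\end{prop}

\begin{proof}
Let $V_k\subseteq R/I$ be spanned by the monomials of degree less than $k$.
If $V_k=V_{k+1}$, then $V_k$ contains $1$ and is closed under multiplication
by the variables, so it is all of $R/I$. Hence $V_d=R/I$, and
$I\cap\vgen{T}$ has dimension $|T|-d$.

Now let $|W|=|T|-d$ and $U:=T\setminus W$. Reading off the coefficients
indexed by $W$ is a linear map on $I\cap\vgen{T}$ of rank $\rk A_W$. Its
kernel is $I\cap\vgen{U}$, of dimension $d-r(U)$. Thus
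$|W|-\rk A_W=d-r(U)$. As $z(W)=d-z(U)$ by \eqref{eq:size}, the inequality
\eqref{eq:matrix} for $W$ is the inequality \eqref{eq:rank} for $U$.
\end{proof}

\section{Complexity of selecting an order ideal}\label{sec:complexity}

We now turn to the lower bounds. Both use the same ideal, which we introduce
in the course of proving NP-hardness.

\subsection{NP-hardness over every field}

The optimization problem is the following.

\medskip
\noindent\textsc{Maximum weight admissible order ideal:}
\emph{Given generators of a zero-dimensional ideal $I$ and integer weights
$w_m$ on the monomials, with the finitely many non-zero ones listed, find
$\oi\in\Lambda(I)$ maximizing $w(\oi)$.}

\begin{thm}\label{thm:hard}
\textsc{Maximum weight admissible order ideal} is NP-hard over every field
$K$. This remains true if all weights are $0$ or $1$, and every generator is
a cubic monomial or a difference of two variables.
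\end{thm}

For $n\ge1$ consider the ideal
\[
  J_n:=(x_i-y_i : i\in[n])+(x_ix_jx_k : i,j,k\in[n])
  \ \subseteq\ K[x_1,\dots,x_n,y_1,\dots,y_n].
\]
For $S\subseteq[n]$, let $\oi_S$ be the order ideal of all monomials of
degree at most $2$ in the $n$ variables $x_i$ $(i\in S)$ and $y_i$
$(i\notin S)$.

\begin{lem}\label{lem:double}
The ideal $J_n$ is zero-dimensional, and
$\Lambda(J_n)=\{\oi_S : S\subseteq[n]\}$.
\end{lem}

\begin{proof}
Substituting $x_i$ for $y_i$ identifies the factor ring with
$K[x_1,\dots,x_n]/(x_1,\dots,x_n)^3$, and maps each $\oi_S$ bijectively onto
the monomial basis of this ring. So $J_n$ is zero-dimensional and $\oi_S$ is
admissible.

Conversely, let $\oi$ be admissible and $S:=\{i : x_i\in\oi\}$. Being
linearly independent modulo $J_n$, the set $\oi$ contains no monomial of
degree at least $3$, and no $y_i$ with $i\in S$. Being an order ideal, it
contains every variable occurring in its elements. Hence
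$\oi\subseteq\oi_S$. As both are bases modulo $J_n$, they are equal.
\end{proof}

We reduce from \textsc{Max Cut}: given a simple graph $([n],E)$, find
$S\subseteq[n]$ maximizing the number of edges with exactly one end in $S$.
This problem is NP-hard \cite{GJS}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the ideal $J_n$, which has $O(n^3)$ generators. For each edge
$\{i,j\}\in E$ give weight $1$ to $x_iy_j$ and to $x_jy_i$, and give weight
$0$ to all other monomials. We have $x_iy_j\in\oi_S$ if and only if $i\in S$
and $j\notin S$, so $w(\oi_S)$ is the number of edges with exactly one end
in $S$. By Lemma~\ref{lem:double}, the variables $x_i$ in an admissible
order ideal of maximum weight therefore form one side of a maximum cut.
\end{proof}

\subsection{Extension complexity over every field}

Let $\OIP(I)\subseteq\mathbb{R}^T$ be the convex hull of the characteristic
vectors of the admissible order ideals of $I$. The \emph{extension
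complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a
polyhedron having $P$ as an affine image. It cannot increase when $P$ is
replaced by an affine image. Writing $\one_S\in\{0,1\}^n$ for the
characteristic vector of $S$, the \emph{correlation polytope} is
\[
  \COR(n):=\conv\{\one_S\one_S^{\top} : S\subseteq[n]\}.
\]
Fiorini, Massar, Pokutta, Tiwary and de Wolf \cite{FMPTW} proved that its
extension complexity is exponential. We use the bound
$\xc(\COR(n))\ge1.5^n$ of Kaibel and Weltge \cite[Theorem~1]{KW}.

\begin{thm}\label{thm:xc}
Over every field $K$, the ideal $J_n$ in $2n$ variables has admissible order
ideals consisting only of monomials of degree at most $2$, and
\[
  \xc(\OIP(J_n))\ge1.5^n .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:double}, the admissible order ideals are the $\oi_S$. The
linear map $z\mapsto(z_{x_ix_j})_{i,j\in[n]}$ sends the characteristic
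vector of $\oi_S$ to $\one_S\one_S^{\top}$, so it maps $\OIP(J_n)$ onto
$\COR(n)$.
\end{proof}

\begin{rem}
The two polytopes are in fact affinely isomorphic. With $s=\one_S$, the
coordinate of the characteristic vector of $\oi_S$ at a monomial of degree
at most $2$ is obtained by substituting $s_i$ for $x_i$ and $1-s_i$ for
$y_i$. As $s_i=s_i^2$, it is an affine function of $ss^{\top}$. All other
coordinates are $0$.
\end{rem}

\section{Concluding remarks}\label{sec:conclusion}

The characterization of admissible order ideals needs only the estimate
\eqref{eq:key}, and the two lower bounds need only the freedom to choose
between two equal variables. In particular, neither the characteristic nor
the size of the ground field plays a role. Theorem~\ref{thm:xc} concerns the
integral hull $\OIP(I)$. Our arguments do not address the question raised in
\cite{BP} of whether the relaxation $P(I)$ has a compact extended
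formulation.

\end{document}
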